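\documentclass[english,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{assum}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip $\bullet$ \textit{#1}}
\allowdisplaybreaks

\begin{document}
\title[PSO need not find critical points]{Particle Swarm Optimization need not find critical points, whatever the size of the swarm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field models of particle swarm optimization (PSO), and their zero-inertia limit, were developed as steps towards a convergence theory for the original algorithm with many particles. We prove that no such theory can cover all smooth cost functions. For unmodified PSO with its standard parameters, in every dimension $d\ge2$, we construct a $C^\infty$ function with a single critical point, satisfying the Polyak--\L ojasiewicz inequality, on which for every swarm size $N\ge 2$ all best positions converge with positive probability to a point where the gradient does not vanish. For given $N$ and initial density, another smooth function makes the probability of failure as close to one as desired. In these examples $d-1$ partial derivatives are non-zero at the limit. This is sharp: for large $N$ and every $C^1$ function, almost surely at least one partial derivative vanishes at the limit.
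\end{abstract}

\section{Introduction}
Particle Swarm Optimization (PSO) \cite{KE,SE} is among the most widely used derivative-free methods for the problem
\begin{equation}
x^*\in\operatorname{argmin}_{x\in\RR^d}\TE(x).
\end{equation}
It moves $N$ particles with positions $X^i_t$ and velocities $V^i_t$, $t=0,1,2,\dots$, according to
\begin{equation}\label{PSO}
\begin{cases}
V^i_{t+1}=wV^i_t+c\,D(r^i_t)(P^i_t-X^i_t)+c\,D(s^i_t)(G_t-X^i_t),\\
X^i_{t+1}=X^i_t+V^i_{t+1},\qquad i=1,\dots,N.
\end{cases}
\end{equation}
Here $w$ is the inertia weight, $c$ is the acceleration coefficient, $D(r)$ is the diagonal matrix with diagonal $r$, and the $r^i_t,s^i_t$ are independent and uniform on $[0,1]^d$. The personal best starts at $P^i_0=X^i_0$ and is \emph{updated} to $X^i_{t+1}$ exactly when $\TE(X^i_{t+1})<\TE(P^i_t)$. The global best $G_t$ is the best of the $P^i_t$. It changes only upon strict improvement, and remaining ties go to the smallest index. The pairs $(X^i_0,V^i_0)$ are i.i.d.\ with a density $f_0$. The standard parameters, which go back to \cite{CK}, are $w=0.7298$ and $c=1.49618$. We say that the swarm \emph{settles at} $z$ if $P^i_t\to z$ for every $i$. The output $G_t$ then converges to $z$ as well.

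Much recent work approaches \eqref{PSO} through regularized models. Grassi and Pareschi \cite{GP} proposed a system of stochastic differential equations and its mean-field limit. Cipriani, Huang and Qiu \cite{CHQ} proved that this model turns into Consensus-Based Optimization (CBO) as the inertia vanishes. Global convergence results for large swarms are available for CBO \cite{FKR} and, for well-prepared data, for the regularized PSO model \cite{HQR}; see \cite{BHK,BDY} for later developments. Hoffmann, Kim and Teegavarapu \cite{HKT} observe that such guarantees do not directly pass to the classical algorithm. The most modest guarantee one could ask for is the following: \emph{if $\TE$ is smooth and $N$ is large enough, then the swarm can settle only at a critical point.}

On the one hand, it has long been known that PSO can stop too early. Van den Bergh and Engelbrecht \cite{BE} exhibit special states from which it does not reach a local minimizer. Lehre and Witt \cite{LW} prove stagnation for one and two particles. The closest work is that of Ra\ss, Schmitt and Wanka \cite{RSW}. They identified the mechanism that we use: a coordinate in which the swarm contracts too fast stops influencing the comparisons, and is then never optimized. Their conclusion rests on modelling assumptions that are tested by experiment, and it concerns swarms that are too small for the problem at hand. On the other hand, Schmitt and Wanka \cite{SW} obtain convergence to local optima in dimension one, from the growth of a potential of the swarm on monotone stretches of $\TE$. For $d\geq2$ they modify the algorithm. These results leave open whether enough particles remove the defect.

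In this paper we show that they do not. In every dimension $d\ge2$ there is one smooth function, on which gradient descent converges linearly from every starting point, such that for \emph{every} $N\geq 2$ the swarm settles with positive probability at a point with gradient $(0,1,\dots,1)$. If the function may depend on $N$ and $f_0$, the probability can be made arbitrarily close to one. We also show that a large swarm almost surely never settles where all partial derivatives are non-zero. Thus the guarantee above holds if and only if $d=1$, and in general one vanishing partial derivative is exactly what PSO ensures. The counterexample plays for PSO the role of those of Powell \cite{Pow} for coordinate descent and McKinnon \cite{McK} for the Nelder--Mead method. Unlike McKinnon's, it is not convex.

In the relevant region the function is $h(x)+y_1+\dots+y_{d-1}$, where $h$ has a sequence of narrow wells accumulating at $0$. The first particle to enter a well is alone there for a long time. It uses this time to reach a point so good that the others cannot improve on it, and the global best freezes. The others arrive later and improve their personal bests many times, at moments that depend on $x$ only. These improvements shrink the swarm in the $y$-directions. The shrinking accumulates from well to well and outpaces the depth of the wells, so the slope in $y$ is never exploited.

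The paper is organized as follows. Section 2 constructs the cost function and proves the stagnation result, Theorem \ref{thm-main}. Section 3 proves the complementary positive result, Theorem \ref{thm-pos}.

\section{Stagnation at a non-critical point}
The letter $C$ stands for a positive constant that may change at each occurrence. It depends on $w,c,d$ and, in this section, on $N$. We write $|\cdot|$ for the maximum norm and for Lebesgue measure, and $\one=(1,\dots,1)$. The standing assumption is the following.

\begin{assum}\label{asum}
The parameters satisfy $0<w<1$ and
\[
\max\{1,2(1-w)\}<c\le\frac{288(1-w^2)}{173-115w}.
\]
\end{assum}

For $w=0.7298$ the upper bound exceeds $1.51$, so the standard parameters are covered. So are the common choices $(w,c)=(0.6,1.7)$ and $(0.721,1.193)$. The proof has three parts:
\begin{itemize}
\item estimates for one coordinate of one particle;
\item the construction of a random smooth cost function;
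\item a proof that the swarm passes from each well to the next, with summable probability of error.
\end{itemize}

\subsection{Estimates for one coordinate}
Consider the scalar recursion
\begin{equation}\label{scalar}
v_{t+1}=wv_t+cr_t(p_t-x_t)+cs_t(g_t-x_t),\qquad x_{t+1}=x_t+v_{t+1},
\end{equation}
where $p_t,g_t$ are adapted to a filtration $(\F_t)$ and $(r_t,s_t)$ is independent of $\F_t$. Put $W_t=\max\{|p_t-x_t|,|g_t-x_t|\}\ge|p_t-g_t|/2$. Then
\begin{equation}\label{dens}
\text{given $\F_t$, the variable $v_{t+1}$ has a density bounded by }1/W_t .
\end{equation}
The point $R_t=x_t+wv_t/(1-w)$, where the particle would come to rest if no force acted, satisfies
\begin{equation}\label{rest}
R_{t+1}=x_t+\frac{v_{t+1}}{1-w}=R_t+\frac{cr_t(p_t-x_t)+cs_t(g_t-x_t)}{1-w}.
\end{equation}
By \emph{coasting} we mean a large fixed number of steps in which $r_t$ and $s_t$ are below a small fixed threshold. Coasting has probability at least $C^{-1}$. It leaves $R$ almost unchanged, and it brings $(x,v)$ close to $(R,0)$.

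The first lemma is the classical mean-square stability of PSO \cite{Poli}.

\begin{lem}\label{lem-ms}
There are a Euclidean norm $\|\cdot\|$ on $\RR^2$ and $\varrho\in(0,1)$ such that $p_t=g_t=0$ implies $\EE[\|(x_{t+1},v_{t+1})\|^2\mid\F_t]\le\varrho^2\|(x_t,v_t)\|^2$. Consequently, if $|p_t-z|,|g_t-z|\le a$ before a stopping time $\varsigma$, then
\[
\EE\big[(|x_t-z|+|v_t|)^2;\,t\le\varsigma\big]^{1/2}\le C\big(\varrho^t(|x_0-z|+|v_0|)+a\big).
\]
\end{lem}
\begin{proof}
For $p=g=0$ we have $x_{t+1}=(1+w-c)x_t-wx_{t-1}+\xi_t$, with martingale differences $\xi_t$ of conditional variance $c^2x_t^2/6$. The deterministic part is stable, and the squares of its impulse response sum to
\[
K=\frac{1+w}{(1-w)\,c\,(2+2w-c)}.
\]
The inequality $Kc^2/6<1$ is equivalent to $c(7-5w)<12(1-w^2)$, which follows from Assumption \ref{asum}. Hence $\|(x_0,v_0)\|^2:=\sum_t\EE[x_t^2+v_t^2]$ is finite, and this norm has the first property. The second follows from Minkowski's inequality, since $p_t$ and $g_t$ contribute a forcing of size at most $Ca$.
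\end{proof}

The next lemma says that updates which are far apart, and which ignore a given coordinate, contract that coordinate.

\begin{lem}\label{lem-contr}
There are $\theta,\varrho_1\in(0,1)$ and $T_0\in\mathbb N$ with the following property. Let $g_t-g=w^t(g_0-g)$, and let $p$ be reset to $x$ at deterministic times $0=t_0<t_1<t_2<\cdots$, time $t_0$ excepted. Call the update at $t_j$ \emph{short} if $t_j-t_{j-1}<T_0$ and \emph{long} otherwise. Let $a_t$ and $b_t$ count the short and long updates up to time $t$. Then $\sigma_t=|x_t-g|+|v_t|+|p_t-g|+|g_t-g|$ satisfies
\[
\EE[\sigma_t^\theta]\le C^{1+a_t}\varrho_1^{b_t}\sigma_0^\theta .
\]
\end{lem}
\begin{proof}
Take $g=0$. By Lemma \ref{lem-ms}, the recursion with $p_t\equiv1$, $g_t\equiv0$ has a unique square-integrable stationary solution $(Z_t,Z'_t)$. Exchanging $r$ and $s$ shows that $Z$ and $1-Z$ have the same law. The noise term of $Z_t-\frac12$ is $\frac c2(r_t-s_t)-c(r_t+s_t-1)(Z_t-\frac12)$. Therefore $\operatorname{Var}Z=K(\frac{c^2}{6}\operatorname{Var}Z+\frac{c^2}{24})$, that is,
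\[
\operatorname{Var}Z=\frac{c(1+w)}{48(1-w^2)-c(28-20w)}\le\frac65 .
\]
The last inequality is the upper bound in Assumption \ref{asum}. For $\omega\ge0$ we have $|4\omega-1|\le e^{9\omega/8}$, since the minimum of $e^{9\omega/8}-4\omega+1$ is $\frac{32}9(1-\log\frac{32}9)+1>0$. Taking $\omega=(Z-\frac12)^2$ gives
\[
2\,\EE\log|Z|=\EE\log|Z(1-Z)|\le-\log4+\tfrac98\cdot\tfrac65<0 .
\]
Hence $\EE|Z|^\theta<1$ for some $\theta\in(0,1)$.

Let $\Phi=|p|^\theta+\varepsilon(|x|^\theta+|v|^\theta+|g_t|^\theta)$. By Lemma \ref{lem-ms}, a stretch of any length with at most one update, at its end, multiplies $\EE\Phi$ by at most $C$. After $k$ steps without an update, $(x_k,v_k)-p_0(Z_k,Z'_k)$ has $L^2$ norm at most $Ck\max\{\varrho,w\}^k\sigma_0$. If an update now occurs, then
\[
\EE\Phi_k\le(\EE|Z|^\theta+C\varepsilon)|p_0|^\theta+o(1)\sigma_0^\theta\qquad(k\to\infty).
\]
This is at most $\varrho_1\Phi_0$ if $\varepsilon$ is small and then $k\ge T_0$ is large. It remains to iterate.
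\end{proof}

\begin{lem}\label{lem-hit}
There is $\varepsilon_0>0$ with the following property. Let $p_t\in\{p_{t-1},x_t\}$, let $\sigma_0=|x_0-g|+|v_0|+|p_0-g|>0$, and let $|g_t-g|\le\varepsilon_0\sigma_0$ for all $t$. Then for $\Theta\ge2$ and every interval $J\subset[g-\Theta\sigma_0,g+\Theta\sigma_0]$,
\[
\PP(x_t\in J\text{ for some }1\le t\le C\log\Theta)\ge\Theta^{-C}|J|/\sigma_0 .
\]
\end{lem}
\begin{proof}
Take $g=0$ and $\sigma_0=1$. Since $\max\{|R_0|,W_0\}\ge C^{-1}$, \eqref{dens} and \eqref{rest} give $|R_1|\ge C^{-1}$ with probability at least $1/2$. Call a state \emph{poised} if $|v|\le\eta|x|$ and $|p|\le K'|x|$. We choose $K'$ large, then $\eta$ small, then the length of coasting, and finally the coasting threshold $\varepsilon$ and $\varepsilon_0$.

Coasting leads to a poised state with $C^{-1}\le|x|\le C$. From a poised state, one step with $r\le\varepsilon$, $s\ge1-\varepsilon$, followed by coasting, multiplies $x$ by a number close to $1-c/(1-w)<-1$. The new state is poised, because $p$ is unchanged or equals one of the positions passed. After at most $C\log\Theta$ such cycles, which have total probability at least $\Theta^{-C}$, we have $\Theta/\kappa\le|x|\le C\Theta$, where $\kappa=\frac12\min\{1,c-1\}$. In one more step with $r\le\varepsilon$, the new position is, given $r$, uniform on an interval of length at most $2c|x|$ that contains $[-\kappa|x|,\kappa|x|]\supset J$.
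\end{proof}

\subsection{The cost function}
For $n\ge n_0$, with $n_0$ large, put
\[
\ell_n=e^{-n^{1.5}},\qquad\Delta_n=e^{-n^{2.4}},\qquad S_n=e^{-n^{2.45}},\qquad B_n=[1/n,\,1/n+\ell_n].
\]
We suppress the harmless rounding that turns counts and ratios of lengths into integers. Divide the \emph{block} $B_n$ into \emph{coarse cells} of length $\ell_ne^{-n^{0.3}}$. Divide these into cells of level $1$, those into cells of level $2$, and so on, where the cells of level $j$ have length
\[
\lambda_j=\exp(-n^{1.7}-jn^{0.3}),\qquad1\le j\le M:=n^{1.7}.
\]
Cells of level $M$ are called \emph{fine}. Their length $\lambda:=\lambda_M$ lies between $e^{-2n^2}$ and $e^{-n^2}$. Removing a \emph{margin} of length $e^{-n^{2.3}}$ from each end of a fine cell leaves its \emph{plateau}.

The cells of $B_n$ carry independent random \emph{labels}:
\begin{itemize}
\item a coarse cell is \emph{marked} with probability $n^{-6}$;
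\item a cell of level $j$ is \emph{open} with probability $n^{-0.1}$;
\item a fine cell has a number $\zeta$ that is uniform on $[0,1]$.
\end{itemize}
The \emph{depth} of a fine cell is the largest $j\in\{0,\dots,M\}$ such that the cells of levels $1,\dots,j$ containing it are all open. A fine cell inside a marked coarse cell is a \emph{trap} and has class $M-\frac12$. The class of any other fine cell is its depth. Cells of class $M$ are \emph{pits}. We order the fine cells as follows: a later block is \emph{better}; within a block, a higher class is better; within a class, a smaller $\zeta$ is better.

Define $h_1$ on the plateaus of $B_n$ by assigning equally spaced values in $[\Delta_n,2\Delta_n]$, better cells receiving smaller values. Distinct values then differ by at least $\Delta_n^2$. Let $h_1=\Delta_n$ at the ends of $B_n$, and interpolate by rescaled copies of a fixed smooth monotone step across the margins and across the gaps between blocks. Put $h_1=0$ for $x\le0$, and keep $h_1$ constant to the right of $B_{n_0}$. On $[1/(n+1),1/n+\ell_n]$ the $k$-th derivative of $h_1$ is at most $C_k\Delta_ne^{k(n+1)^{2.3}}$, which tends to $0$. Thus $h_1$ is smooth and flat at $0$.

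Let $\chi(u)=\exp(-(\log\frac1u)^{1.01})$, which is flat at $u=0$. Let $h_0$ vanish on $\{0\}\cup\bigcup_nB_n$. On a bounded complementary interval $(\alpha,\beta)$ let $h_0(x)=\chi((x-\alpha)(\beta-x))$. On the two unbounded ones let $h_0$ be $\chi$ of the distance to the endpoint. Put $h=h_0+h_1$ on $[-\frac12,\frac12]$, and extend $h$ smoothly so that $h>0$ for $|x|\ge\frac12$ and $h=x^2$ for $|x|\ge1$. Then $h\in C^\infty(\RR)$, $h\ge0$ and $h(0)=h'(0)=0$.

Let $F_n$ consist of the margins in the blocks $B_m$, $m\ge n-1$, together with the points of $[-\frac12,1/(n-2))$ outside the blocks where $h_0\le3\Delta_{n-1}$. The latter points lie within $e^{-n^{2.37}/2}$ of $0$ or of an end of a block. The set $F_n$ does not depend on the labels, and for large $n$,
\begin{equation}\label{Fn}
|F_n|\le e^{-n^{2.25}},\qquad h\ge3\Delta_{n-1}\ \text{ outside }F_n\cup\bigcup_{m\ge n-1}B_m .
\end{equation}

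Write points of $\RR^d$ as $(x,y)\in\RR\times\RR^{d-1}$. Let $\psi_1$ be smooth and convex, with $\psi_1(s)=s$ on $[-L,L]$, and with $\psi_1''=1$ near its minimizer and outside a compact set. Let $\beta$ be a cut-off function that equals $1$ on $[-1,1]^{d-1}$, is supported in $[-L,L]^{d-1}$, and satisfies $|\nabla\beta|\le C/L$. Set
\begin{equation}\label{cost}
\TE(x,y)=x^2+\sum_j\psi_1(y_j)+(h(x)-x^2)\beta(y).
\end{equation}
Then $\TE=h(x)+\one\cdot y$ for $|y|\le1$. For large $L$ we have $\nabla_y\TE\ne0$ on the support of $\beta$. So $\TE$ has exactly one critical point $x^*$, a non-degenerate global minimizer. Its Hessian is bounded, and $|\nabla\TE|$ grows linearly at infinity. By compactness it satisfies the Polyak--\L ojasiewicz inequality
\begin{equation}\label{PL}
|\nabla\TE|^2\ge\mu\,(\TE-\TE(x^*))\qquad\text{for some }\mu>0 .
\end{equation}

\subsection{From one block to the next}
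From now on $x,v,p,g$ are the first coordinates of $X,V,P,G$. The other coordinates are called \emph{transversal} and are denoted by $X^\perp$, and so on. We call $x_t$ a \emph{sample}.

The \emph{ideal swarm} follows \eqref{PSO} with a simplified comparison. A new point beats a best position if its first coordinate lies in a better fine cell, or if it lies in the same fine cell and $\one\cdot y$ is smaller. Samples outside the blocks are rejected. This swarm examines a label only when it samples the corresponding cell. By \eqref{Fn}, it makes the same step as the true swarm for \eqref{cost} provided that:
\begin{itemize}
\item all $p^i$ lie on plateaus of $B_{n-1}\cup B_n$;
\item the new samples avoid $F_n$, and at most one of them lies in a later block;
\item all transversal components of positions and best positions lie in a subset of $[-1,1]^{d-1}$ of diameter less than $\Delta_n^2/d$.
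\end{itemize}

We say that the swarm is \emph{ready for $B_n$} if the following conditions hold.
\begin{itemize}
\item[(R1)] One particle, the \emph{leader}, has $X=P=G$, $x\in B_n$ and $|v|\ge\ell_n^2$. The points $x+(w+\dots+w^j)v$, $0\le j\le n^2$, avoid $F_n\cup\bigcup_{m>n}B_m$.
\item[(R2)] Every other particle, called a \emph{follower}, has $p$ on a plateau of $B_{n-1}$.
\item[(R3)] Every particle has $|x|+|v|\le e^{n^{1.6}}$, and $X^\perp-G^\perp$, $P^\perp-G^\perp$, $V^\perp$ are at most $S_n$ in norm. No coordinate of a velocity is zero.
\item[(R4)] No label of a block $B_m$ with $m\ge n$ has been examined.
\end{itemize}
For a fixed pattern of updates, each coordinate of $V^i_t$ and of $X^i_t-X^i_{t'}$, $t\ne t'$, is a polynomial in the variables $r,s$ that is non-zero at $r=s=0$. So almost surely these coordinates never vanish.

\begin{prop}\label{prop}
Let Assumption \ref{asum} hold, let $N\ge2$, and let $n\ge n_1(N)$. Suppose that the ideal swarm is ready for $B_n$. With probability at least $1-n^{-2}$ over the noise and the unexamined labels, it becomes ready for $B_{n+1}$ at a finite stopping time. Until then, its samples avoid $F_n$, the $p^i$ remain in $B_{n-1}\cup B_n$, and the transversal components of all positions stay within $\sqrt{S_n}$ of $G_0^\perp$.
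\end{prop}

\begin{proof}
We write w.h.p.\ for ``with probability at least $1-Cn^{-3}$'', and we intersect a bounded number of such events. We use the standard fact that the record indicators of an i.i.d.\ sequence with continuous law are independent, with means $1,\frac12,\frac13,\dots$. In particular, there are at most $n^{0.01}$ records among the first $n^{20}$ terms, except with probability at most $2n^{20}2^{-n^{0.01}}$.

Steps 1--4 treat the leader during $T=n^{2.1}$ steps, as if it were alone and no cell were marked. Step 5 justifies this. Thus $p=g$. Put $u_t=x_t-g_t$ and $U_t=|u_t|+|v_t|$.

\step{Step 1: Regularity of the leader's path.}
Call $t$ \emph{noisy} if $u_t\ne0$. At other times $v_{t+1}=wv_t$. So the samples that follow a noisy time $t$, up to the next noisy time, are among the points
\begin{equation}\label{virt}
x_t+bv_{t+1},\qquad b\in\{1+w+\dots+w^j:0\le j\le T\}\cup\{(1-w)^{-1}\}.
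\end{equation}
The last of these points is $R_{t+1}$. Let $\delta=n^{-20}$. By \eqref{dens} and a union bound, w.h.p.\ the following hold at all noisy times $t\le T$:
\begin{itemize}
\item[(a)] the points \eqref{virt} are at distance at least $\delta|u_t|$ from $x_0,\dots,x_t$; in particular $|v_{t+1}|\ge\delta|u_t|$;
\item[(b)] $R_{t+1}$ is at distance at least $\delta\min\{|u_t|,\lambda\}$ from the ends of the fine cells of $B_n$;
\item[(c)] the points \eqref{virt} avoid $F_n$ if $|u_t|\ge e^{-n^{2.2}}$, and avoid $\bigcup_{m>n}B_m$ if $|u_t|\ge\delta^2$.
\end{itemize}
Let $t$ be noisy. If $t-1$ is not, then $u_t=v_t$. If it is, then $|u_t|\ge\delta|u_{t-1}|$ and $v_t=u_t-u_{t-1}$. Therefore
\begin{equation}\label{slow}
U_t\le3|u_t|/\delta\quad\text{at noisy times},\qquad U_{t+1}\ge\delta^3U_t\quad\text{at all times}.
\end{equation}
As $U_0\ge\ell_n^2$, the first condition in (c) always holds. The second holds whenever a later block is within reach, since these blocks are at distance more than $n^{-3}$ from $g_t$. So after the first noisy time the leader avoids $F_n$ and the later blocks.

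Let $\tau_0=0$, and let $\tau_j$ be the first time with $U_t<\lambda_je^{n^{0.3}/3}$. By (a) and \eqref{slow}, and because the samples between two noisy times move monotonically,
\begin{equation}\label{fresh}
\text{the samples up to time }\min\{\tau_j+3,T\}\text{ are more than }\lambda_j\text{ apart}.
\end{equation}

\step{Step 2: Contraction of the leader.}
Call an update a \emph{jump} if it moves $g$ to another fine cell. Examine the labels of each sample from level $1$ onwards, stopping at the first closed cell. If $g$ has depth $j$, every cell of level $j+1$ examined so far is closed. So each step increases the depth with conditional probability at most $n^{-0.1}$. By the exponential supermartingale bound, w.h.p.\ there are at most $n^{0.5}+2n^{-0.1}t$ increases up to time $t$, for all $t$.

A jump to a cell of depth $j$ is a record of the i.i.d.\ sequence of the $\zeta$'s of the successively visited fine cells of that depth. Hence w.h.p.\ there are at most $n^{0.01}$ jumps for each depth, and
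\begin{equation}\label{jumps}
\text{there are at most }n+n^{-0.05}t\text{ jumps up to time }t\le T .
\end{equation}
In particular the first noisy time is at most $2n$, since otherwise the first $2n$ steps would all be jumps. Condition (R1) covers the samples up to that time.

In any one coordinate, let $\Phi_t$ be the $\|\cdot\|$-norm of that coordinate of $(X_t-G_t,V_t)$. An update sets the first entry to zero, which multiplies the norm by at most a constant $C_1\ge1$. If $J_t$ counts all updates, then $C_1^{-2J_t}\varrho^{-2t}\Phi_t^2$ is a supermartingale by Lemma \ref{lem-ms}. By \eqref{fresh}, all updates up to $\tau_M$ are jumps. The maximal inequality and \eqref{jumps} give w.h.p., in every coordinate,
\begin{equation}\label{leadcontr}
\Phi_t\le e^{Cn}\varrho^{t/2}\Phi_0\qquad\text{for }t\le\min\{\tau_M+n,T\}.
\end{equation}
In the first coordinate this forces $\tau_M\le Cn^2<T/2$.

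\step{Step 3: The leader reaches a pit.}
We show by induction that w.h.p.\ $g$ has depth at least $j$ at time $\tau_j$, for all $j\le M$. Regard $B_n$ as the cell of level $0$. A \emph{trial for $j$} is a time $t\in3\mathbb N$ with $\tau_{j-1}\le t<\tau_j$, at which $g$ has depth $j-1$ and $U_t\le\lambda_je^{2n^{0.3}/3}$.

At a trial, on one side of $g$ the cell of level $j-1$ contains everything reachable in three steps. If $x_{t+1}$ and $x_{t+2}$ do not have depth at least $j-1$, both are rejected and lie on the other side. With $\varphi=c(r+s)$ we then have
\begin{equation}\label{flip}
x_{t+3}-g=(1+w-\varphi_{t+2})(x_{t+2}-g)-w(x_{t+1}-g).
\end{equation}
This lies on the first side if $\varphi_{t+2}\ge1+w$, an event of positive probability because $2c>1+w$. So with probability at least $C^{-1}$ one of the three samples has depth at least $j-1$. Unless \eqref{fresh} fails, its cell of level $j$ is unexamined, and so is open with probability $n^{-0.1}$. Hence w.h.p.\ there are at most $n^{0.2}$ trials for each $j$.

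On the other hand, by \eqref{slow}, the last $n^{0.25}$ times before $\tau_j$ come after $\tau_{j-1}$ and satisfy the bound on $U_t$. If the depth were still $j-1$ at $\tau_j$, there would be too many trials. Thus $g$ lies in a pit from $\tau_M$ on.

\step{Step 4: The leader comes to rest.}
Let $I$ be the fine cell of $g$. Say that the leader \emph{glides} if it has just been updated, $\one\cdot V^\perp<0$, and $R\in I$. From then on every step is an update within $I$, and $V_{t+1}=wV_t$. We claim that w.h.p.\ the leader glides by time $\tau_M+n$.

There are at most $n^{0.01}$ further jumps, and an update within $I$ changes $u$ by at most $\lambda$. Arguing as in Step 2, w.h.p.\ $U_t\le\lambda e^{n^{0.3}}$ for $\tau_M\le t\le\tau_M+n$. It is therefore enough to show that from such a state, with probability at least $C^{-1}$, within $2n^{0.4}$ steps the leader jumps, glides, or violates (a) or (b). Suppose that there is no jump and no violation. By Lemma \ref{lem-ms}, after $n^{0.4}$ steps we have $U\le C\lambda$ with probability at least $1/2$.

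Call a time \emph{live} if $|v|\le K_0|u|$, with $K_0$ a large constant. If $t$ is not live and $x_{t+1}$ is rejected, then $|v_{t+1}|\ge2|u_t|$, so $t+1$ is live. Two consecutive updates within $I$ imply $\one\cdot V^\perp<0$ and $|v|\le\lambda$. Then either $R\in I$ and the leader glides, or by (b) and \eqref{slow} it leaves $I$ within $C\log n$ steps and is rejected. So unless it glides, it reaches a live time with $U\le C\lambda$ within $C\log n$ steps.

Rescale so that $|u|=1$ at this live time; then $|I|\ge C^{-1}$. After one step, by \eqref{dens}, $R$ is at distance at least $1/8$ from the ends of $I$ with probability at least $1/2$. Let the first coordinate coast. If $R\notin I$, we now have $1/10\le|x-g|\le C$. By \eqref{rest}, a step with $\varphi$ near $1-w$ sends $R$ near $g$. With probability at least $C^{-1}$ it sends $R$ to a point of $I$ at distance at least $C^{-1}$ from its ends. Coast again. In either case $x$ and $R$ now lie in $I$ at three consecutive times $t-1,t,t+1$.

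An update at $t$ or $t+1$ makes the leader glide. If there is none at $t$, the vectors $a=X^\perp_t-G^\perp_t$ and $a'=X^\perp_{t-1}-G^\perp_t$ satisfy $\one\cdot a\ge0$, $\one\cdot a'\ge0$ and $a\ne0$. Fix $\bar\varphi\in(1+w,2c)$. As in \eqref{flip},
\[
\one\cdot(X^\perp_{t+1}-G^\perp_t)=(1+w-\bar\varphi)\,\one\cdot a-w\,\one\cdot a'-\sum_j(\varphi_j-\bar\varphi)a_j .
\]
The transversal coefficients $\varphi_j$ have a joint density bounded below on a cube centred at $\bar\varphi\one$. So this expression is negative with probability at least $C^{-1}$, which proves the claim. By (c), the whole glide takes place on a plateau.

\step{Step 5: The state at time $T$.}
The coarse cells visited by the leader, and their neighbours, are unmarked with probability at least $1-3(T+1)n^{-6}$. Every follower has $W_t\ge n^{-3}/2$. So w.h.p.\ no follower samples $F_n\cup\bigcup_{m\ge n-1}B_m$ up to time $T$. This justifies Steps 1--4.

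By \eqref{leadcontr} and Lemma \ref{lem-ms}, w.h.p.\ all transversal velocities, and all transversal displacements from $G_0^\perp$, are at most $S_ne^{Cn}$ up to time $T$. Moreover, every follower has $|x_T|+|v_T|\le n^{9}$.

\step{Step 6: Free followers.}
Restart the clock at $T$ and condition on the past. The glide is deterministic, with $G_t-G_\infty=w^t(G_0-G_\infty)$. Write $g$ for the limit of $g_t$. Then $|g_t-g|\le\lambda$, and $g$ is at distance at least $\ell_ne^{-n^{0.3}}$ from every trap.

Let each follower move as a \emph{free} particle. This means that it is attracted by this $G_t$ for ever, and is updated exactly when it samples a strictly better fine cell of $B_{n-1}\cup B_n$. Given the labels, the free followers are independent, and their first coordinates do not depend on their transversal ones. Fix one of them and put
\[
\sigma_t=|x_t-g|+|v_t|+|p_t-g|,\qquad H=e^{n^{1.55}},\qquad t_1=n^4/\ell_n .
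\]
Let $\varsigma$ be the first time that $\sigma_t>e^{n^{1.6}}$, or $|p_t-g|<e^{-n^{1.6}}$, or a pit is sampled. We argue up to time $\min\{\varsigma,H\}$. Step 7 will show that $\varsigma>H$.

By Lemma \ref{lem-ms} and a union bound, w.h.p.\ $\sigma_t\le e^{n^{1.6}}$ for $t\le H$. Since $W_t\ge e^{-n^{1.6}}/3$, w.h.p.\ all samples avoid $F_n$ and are more than $\lambda_1$ away from each other, from $p_0$, and from the samples of the leader. Hence no sample falls in the fine cell of $p$, and each sample in $B_n$ lies in an unexamined cell of level $1$. Such a sample is a pit with probability at most $n^{-0.1M}$. So w.h.p.\ no pit is sampled.

Lemma \ref{lem-ms} also gives the following. At $n^2/2$ steps after any stopping time before $\varsigma$, with probability at least $1/2$,
\begin{equation}\label{return}
\sigma\le Cn,\qquad\text{and even }\sigma\le C\ell_n\text{ if $p\in B_n$ at the outset.}
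\end{equation}
Lemma \ref{lem-hit} applies at any time before $\varsigma$, because $\lambda\le\varepsilon_0\sigma$.

\step{Step 7: The follower is trapped.}
While $p\notin B_n$ we have $W_t\ge n^{-3}/3$. By \eqref{return} and Lemma \ref{lem-hit}, each run of $n^2$ steps hits $B_n$ with conditional probability at least $\ell_n/(Cn)$. So w.h.p.\ the follower arrives in $B_n$ at a time $t_a\le t_1$. By \eqref{dens}, w.h.p.\ it lands at distance at least $n^{-12}\ell_n$ from $g$. Also by \eqref{dens}, two visits to $B_{n-1}\cup B_n$ less than $T_0$ steps apart occur by time $t_a$ with probability at most $Ct_1(n^3\ell_{n-1})^2$. So w.h.p.\ only the first of the updates up to $t_a$ can be short.

Consider the $n^{11}$ steps after $t_a$. By \eqref{dens}, w.h.p.\ each $x_{t+1}$ is at distance at least $n^{-40}|p_t-g|$ from $g$, from the leader's first $T+1$ samples, and from $x_{t_a},\dots,x_t$. As long as there have been at most $n^{0.1}$ updates since $t_a$, this gives $|p_t-g|\ge\ell_ne^{-n^{0.2}}$. The samples in $B_n$ then lie in distinct unexamined coarse cells, so their pairs $(\text{class},\zeta)$ are i.i.d. Each update is a record of this sequence. So w.h.p.\ the bound $n^{0.1}$ is not reached during these steps.

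Apply \eqref{return} and Lemma \ref{lem-hit} with $J=B_n\cap[g-\sigma,g+\sigma]$. Each run of $n^2$ steps contains a sample in $B_n$ with conditional probability at least $C^{-1}$. Thus w.h.p.\ there are at least $n^8$ such samples, and one of them is a trap.

From then on $p$ lies in a trap, so $|p-g|\ge\ell_ne^{-n^{0.3}}$. This occurs before time $2t_1$. Together with Step 6, it shows that $\varsigma>H$ w.h.p.

\step{Step 8: Many long updates.}
Apply \eqref{return} and Lemma \ref{lem-hit}, with $J$ the coarse cell of $p$ and $\Theta=e^{2n^{0.3}}$. Each run of $n^2$ steps now contains a trap sample with conditional probability at least $e^{-Cn^{0.3}}$. So w.h.p.\ there are at least $e^{n^{1.5}/2}$ trap samples by time $3t_1$.

By Step 6 the $\zeta$'s of the trap samples are i.i.d. From the first trap sample on, the updates are exactly the records of this sequence. W.h.p.\ there are at least $n^{1.5}/4$ records among the first $e^{n^{1.5}/2}$ terms, and at most $n^{0.01}$ among the first $n^4$. Two records with indices at least $n^4$ and less than $T_0$ apart occur with probability at most $Cn^{-4}$. Together with Step 7, w.h.p.
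\begin{equation}\label{counts}
a_H\le3n^{0.1},\qquad b_{3t_1}\ge n^{1.5}/5,
\end{equation}
in the notation of Lemma \ref{lem-contr}.

\step{Step 9: The exit.}
Let $\tau'$ be the follower's first visit to $B_{n+1}$. Once it is trapped, \eqref{return} and Lemma \ref{lem-hit} show that each run of $n^2$ steps hits $B_{n+1}$ with conditional probability at least $e^{-Cn^{1.5}}$. So $\tau'\le H$ w.h.p.

Call $t$ \emph{exposed} if $\sigma_t\ge\kappa n^{-3}$ and $W_t\ge\kappa\sigma_t$, with $\kappa$ a small constant. We claim that if $t\ge1$ and $|x_{t+1}-g|\ge n^{-3}$, then $t$ or $t-1$ is exposed. Indeed, $\sigma_t$ and $\sigma_{t-1}$ are then at least $n^{-3}/C$. If $W_t<\kappa\sigma_t$, then $|v_t|\ge\sigma_t/2$, and $x_{t-1}=x_t-v_t$ gives $W_{t-1}\ge\sigma_t/4$. By \eqref{scalar}, $|v_{t-1}|\le CW_{t-1}$. Hence $\sigma_{t-1}\le CW_{t-1}$, as claimed.

Let $A_t$ be $\F_t$-measurable sets at distance at least $n^{-3}$ from $g$, with $|A_t|\le a$, where $e^{-n^2}\le a\le1$. Here $\F_t$ may include all labels. At an exposed time $t<\varsigma$, two applications of \eqref{dens} give
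\begin{equation}\label{upper}
\PP(x_{t+1}\in A_t\text{ or }x_{t+2}\in A_{t+1}\mid\F_t)\le\frac a{W_t}+\frac1{W_t}\int_{|z|\le C\sigma_t}\min\Big\{1,\frac a{|z|}\Big\}dz\le\frac{Cn^2a}{\sigma_t}.
\end{equation}
Also $\PP(x_1\in A_0)\le Cn^3a$. Take first $A_t=\bigcup_{m>n}B_m$. Then each given step before $\varsigma$ hits a later block with probability at most $n^C\ell_{n+1}$, also given the labels. Since $\ell_{n+1}/\ell_n\le e^{-\sqrt n}$, w.h.p.\ this does not happen by time $3t_1$. By conditional independence, w.h.p.\ no two followers first hit a later block at the same time.

Next, at an exposed time $t<\min\{\tau',\varsigma\}$, Lemma \ref{lem-hit} with $\Theta=Cn$ gives
\[
\PP(t<\tau'\le t+C\log n\mid\F_t)\ge n^{-C}\ell_{n+1}/\sigma_t .
\]
The events on the left have probabilities summing to at most $C\log n$. Comparing with \eqref{upper} and summing over $t$, we obtain
\begin{equation}\label{harnack}
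\PP\big(x_{t+1}\in A_t\text{ for some }t<\min\{\tau',\varsigma\}\big)\le n^Ca/\ell_{n+1}.
\end{equation}
Let $A_t$ consist of $\bigcup_{m\ge n+2}B_m$ and of those $z\in B_{n+1}$ for which $(x,v)=(z,z-x_t)$ violates the conditions on $x$ and $v$ in (R1) for $n+1$. We may take $a=Cn^2\ell_{n+2}$, and then \eqref{harnack} is at most $n^Ce^{-\sqrt n}$.

Let $\tau$ be the first time that some free follower samples a later block. We have shown that w.h.p.\ $3t_1<\tau\le H$, and that exactly one follower does so at time $\tau$. It lands in $B_{n+1}$ and satisfies the conditions on $x$ and $v$ in (R1). Before $\tau$ no follower samples a pit or the fine cell of its own $p$. So the ideal swarm coincides with the gliding leader and the free followers until $\tau$. At that time all other personal bests lie on plateaus of $B_n$.

\step{Step 10: The transversal components.}
Condition on the labels and on the noise in the first coordinates. Then $\tau$ and all update times of the free followers are deterministic, and the transversal noise keeps its law. Apply Lemma \ref{lem-contr} to each transversal coordinate, with \eqref{counts} and the initial bound $S_ne^{Cn}$ from Step 5.

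By Markov's inequality, w.h.p.\ all transversal velocities and distances from $G^\perp_\infty$ are at most $S_ne^{n^{1.6}}$ up to time $H$. At time $\tau$ they are at most $S_ne^{-n^{1.5}/C}$. The same holds for the old leader, whose velocity and distance from $G_\infty$ decay like $w^t$. Since $S_{n+1}/S_n\ge e^{-Cn^{1.45}}$, condition (R3) holds at $\tau$ for $n+1$. No label of a later block has been needed so far, which is (R4).
\end{proof}

\subsection{The main result}

\begin{thm}[Stagnation]\label{thm-main}
Let Assumption \ref{asum} hold and let $d\ge2$.
\begin{itemize}
\item[(i)] There is $\TE\in C^\infty(\RR^d)$, with bounded Hessian and exactly one critical point, which satisfies \eqref{PL} and has the following property. For every $N\ge2$ and every density $f_0$ that is positive near the origin of $\RR^{2d}$, the swarm \eqref{PSO} settles with positive probability at a point $z$ with $\nabla\TE(z)=(0,1,\dots,1)$.
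\item[(ii)] For every $N\ge2$, every density $f_0$ and every $\varepsilon>0$, there is a bounded $\TE\in C^\infty(\RR^d)$, attaining its minimum, for which the swarm settles with probability at least $1-\varepsilon$ at a point $z$ with $\partial_j\TE(z)\ne0$ for all $j\ge2$.
\end{itemize}
\end{thm}

\begin{rmk}
On the function in (i), gradient descent with a small fixed step converges linearly to the global minimizer from every starting point \cite{Pol}. The functions are nevertheless artificial. They are not convex, their features lie far below machine precision, and our lower bound on the probability in (i) is extremely small. The theorem shows what cannot be guaranteed for \eqref{PSO}. It does not decide what happens at the standard parameters on strongly convex or analytic functions.
\end{rmk}

\begin{proof}
(i) Take the function \eqref{cost}. Let $\Omega_{n,N}$ be the set of initial data that are ready for $B_n$ and in which all velocities and transversal components are at most $1/n$. It has positive Lebesgue measure and does not depend on the labels. It shrinks to the origin as $n\to\infty$.

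Start in $\Omega_{n,N}$ and apply Proposition \ref{prop} for $n,n+1,\dots$. With probability at least $1-2/n$, all applications succeed. Since $2\sqrt{S_m}<\Delta_m^2/d$ for large $m$, the true swarm then coincides with the ideal one for ever. The first coordinates of the personal bests tend to $0$. Since $\sum_m\sqrt{S_m}<\infty$, the transversal components converge to a common limit in $(-1,1)^{d-1}$. The gradient at the resulting point is $(0,1,\dots,1)$.

Consider the labels for which this outcome has probability zero from almost every point of $\Omega_{n,N}$. By Fubini's theorem they form a set of probability at most $2/n$. So for almost every choice of labels, and for every $N$, there are infinitely many $n$ for which the outcome has positive probability from a subset of $\Omega_{n,N}$ of positive measure. Any such choice of labels proves (i).

(ii) For large $n$, let $\Gamma$ be smooth and non-decreasing, with $\Gamma(s)=s$ for $s\le\frac52\Delta_n$ and $\Gamma$ constant for $s\ge3\Delta_n$. Consider
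\[
\TE_n(x,y)=\Gamma\big(\TE(x,\varepsilon_ny)\big),\qquad\varepsilon_n=S_ne^{-n^{1.7}}.
\]
The algorithm commutes with rescaling of coordinates, so we work with the variable $\varepsilon_ny$. Fix the initial data, whose first coordinates are almost surely distinct and non-zero. All probabilities below are taken as $n\to\infty$.

Let $E_n=F_n\cup\bigcup_{m\ge n}B_m$, a set that shrinks to $\{0\}$. Outside $E_n$, and for transversal components of size at most $S_n$, the cost is constant. So $G=X^1_0$, and there is no update until $E_n$ is sampled. By Lemma \ref{lem-ms}, the first particle converges to $X^1_0$. Almost surely its first coordinate is never $0$, so it avoids $E_n$ with probability tending to one.

For the other particles, $W_t$ is bounded below by a constant. By Lemmas \ref{lem-ms} and \ref{lem-hit}, each of them hits $B_n$ within $n^3/\ell_n$ steps with probability tending to one. By \eqref{dens}, the following events have probability $o(1)$ during this time: a sample in $E_n\setminus B_n$; a sample in $B_n$ that violates (R1); two simultaneous samples in $B_n$. Lemma \ref{lem-ms} and a union bound give (R3).

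At the first visit to $B_n$ the swarm is therefore ready, except that the followers' best positions lie in the flat region instead of over $B_{n-1}$. The proof of Proposition \ref{prop} used (R2) only through the bounds $n^{-3}\le|p-g|\le n$, and through the fact that samples in $B_n$ are accepted while samples outside $F_n\cup\bigcup_{m\ge n-1}B_m$ are not. These facts still hold, and the only change is that there are no updates in $B_{n-1}$.

Hence the swarm settles at a point with $\nabla\TE_n=(0,\varepsilon_n,\dots,\varepsilon_n)$, with probability tending to one. Average over the initial data, take $n$ large, and fix the labels by Fubini's theorem.
\end{proof}

\section{The case of non-vanishing partial derivatives}
We now show that the zero in $(0,1,\dots,1)$ cannot be removed. The idea that a swarm expands where the cost function is monotone is taken from \cite{SW}. In this section $C$ does not depend on $N$. For a particle, put $W_t=\max\{|X_t-P_t|,|X_t-G_t|\}$. For a path $(G_t)$, define its \emph{kicks} by
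\[
\kappa_t=G_{t+1}-(1+w)G_t+wG_{t-1}.
\]

\begin{lem}\label{lem-beat}
For every $K\ge1$ there are $T\in\mathbb N$ and $\varepsilon,q>0$, depending only on $K,d,w,c$, with the following property. Let one particle follow \eqref{PSO} with a deterministic path $(G_t)$ and any adapted choice $P_t\in\{P_{t-1},X_t\}$. If $W_0>0$ and $|\kappa_t|\le KW_0$ for $1\le t<T$, then with probability at least $q$,
\[
\one\cdot(X_t-G_t)<-\varepsilon|X_t-G_t|\qquad\text{for some }1\le t\le T .
\]
\end{lem}
\begin{proof}
Take $W_0=1$. Put $X_{-1}=X_0-V_0$, and define $G_{-1}$ by $\kappa_0=0$. With $U=X-G$ and $Q=X-P$,
\[
U_{t+1}=(1+w)U_t-wU_{t-1}-cD(s_t)U_t-cD(r_t)Q_t-\kappa_t .
\]
If $|U_{-1}|>K':=(3+2c)/w$, then $W_1\ge1\ge|U_0|$, and we may start at time $1$ instead. So it suffices to treat the case $W_0=1$, $|U_{-1}|\le K'$, and $|\kappa_t|\le K$ for $t\ge0$.

We first find values of $r,s$, with $r_t=0$ for $t\ge1$, that give $\one\cdot U_{T_1}\le-2$ at a bounded time $T_1$. Let $u$ be a coordinate of $U$ in which $W_0$ is attained. In the other coordinates take $r=s=0$, so that they are at most $CK(1+t)$. Choose $k$ such that $b=1+w+\dots+w^{k-1}$ satisfies $cb>2$.

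At time $0$ there are two choices of $(r,s)$ for which the values of $u_1$ differ by at least $1$. At the times $k,2k,\dots,lk$ allow $s\in\{0,1\}$, and take $s=0$ at all other times. The choice at time $jk$ adds $-cb\,s_{jk}u_{jk}$ to $u_{(j+1)k}$. Hence the mixed difference, over all $l+1$ binary choices, of
\[
\rho=u_{lk+1}+\frac{w}{1-w}(u_{lk+1}-u_{lk})
\]
is at least $(cb)^l$ in absolute value. So some choice gives $|\rho|\ge\frac12(cb/2)^l$.

Take $l\ge K$. After $Cl$ further steps with $s=0$, we have $u=\rho+O(Kl)$. If $\rho>0$, one step with $s=1$ and $Cl$ more steps with $s=0$ give $u\le-\rho+O(Kl)$, because $c>2(1-w)$. For large $l$ we get $\one\cdot U_{T_1}\le-2$. Along the way $|U_t|\le C_2$, where $C_2$ depends only on $K,d,w,c$.

Let $L>K+C_2+1$ be a large constant. With probability bounded below, the actual noise is so close to these values that $U$ stays within $1/d$ of this path for as long as $|Q_t|\le L$. If $|Q_t|\le L$ up to $T_1$, we are done, with $\varepsilon=1/(C_2+2)$.

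Otherwise, at the first time with $|Q_t|>L$ we have $Q_t=Q_{t-1}+V_t$. So $|V_t|\le2W_t$ and $|U_{t-1}|\le W_t$. Start again from this time, rescaling so that $W_t=1$. Now $|V|\le2$ initially, so $|Q|$ is at most $C^{T_1}(C_2+1)$ during the next $T_1$ steps. If $L$ exceeds this number, the second attempt is not interrupted.
\end{proof}

\begin{thm}[One partial derivative vanishes]\label{thm-pos}
Let Assumption \ref{asum} hold and let $d\ge1$. There is $N_0=N_0(d,w,c)$ such that, for all $N\ge N_0$, all $\TE\in C^1(\RR^d)$ and all densities $f_0$, the following holds almost surely: if the swarm settles at $z$, then $\partial_j\TE(z)=0$ for some $j$.
\end{thm}

\begin{rmk}
Theorems \ref{thm-main} and \ref{thm-pos} together show that a large swarm settles only at critical points, for every smooth cost function, if and only if $d=1$.
\end{rmk}

\begin{proof}
Suppose not. Then there is a point with no vanishing partial derivative such that the swarm settles in each of its neighbourhoods with positive probability. After translating and rescaling the coordinates, this point is $0$ and $\nabla\TE(0)=\one$. Let $m_t$ be the $\lceil N/3\rceil$-th largest of $W^1_t,\dots,W^N_t$. Then $m_0>0$ almost surely.

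\step{Step 1: The spread cannot drop abruptly.}
Select $\lceil N/3\rceil$ particles with $W^i_t\ge m_t$. By \eqref{dens}, with conditional probability at least $1-4N^2\delta$, the new position of each of them is at distance at least $\delta m_t$ from all other new positions and from all old personal bests. If $G_{t+1}$ is the new position of a selected particle, the other $N-1$ particles then have $W_{t+1}\ge\delta m_t$. If it is not, all selected particles do. Hence
\begin{equation}\label{loss}
\EE\big[(\log^+(m_t/m_{t+1}))^2\mid\F_t\big]^{1/2}\le C\log N .
\end{equation}

\step{Step 2: The spread usually doubles.}
By \eqref{PSO}, every particle satisfies $|\kappa_t|\le C_0\max\{W_{t-1},W_t,W_{t+1}\}$, with $C_0\geq1$ a constant. Put $K=2C_0$ and take $T,\varepsilon,q$ from Lemma \ref{lem-beat}. Call a state \emph{small} if all $X^i,V^i,P^i$ are at most $\rho$ in norm. Choose $\rho$ such that
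\[
|\TE(z)-\TE(z')-\one\cdot(z-z')|\le\varepsilon|z-z'|
\]
for all points that can be reached in $T$ steps from a small state.

Start at a small state at time $0$. Let $A$ be the event that $|\kappa_t|\le Km_0$ for $1\le t<T$. Let $L_i$ be the event that $G$ moves to a new position of particle $i$ by time $T$. Then $\sum_i\PP(L_i)\le T$.

Let $G^{(i)}$ be the global best obtained when the new positions of particle $i$ are ignored, and let $A^{(i)}$ be the corresponding event. The path $G^{(i)}$ is independent of the noise of particle $i$, and it equals $G$ outside $L_i$. If $W^i_0\ge m_0$, Lemma \ref{lem-beat} shows that on $A^{(i)}$ the particle driven by $G^{(i)}$ beats $G^{(i)}$ with conditional probability at least $q$. That is impossible outside $L_i$. Therefore
\[
\PP(L_i)\ge q\,\PP(A^{(i)})\ge q\big(\PP(A)-\PP(L_i)\big).
\]
Summing over $\lceil N/3\rceil$ such particles gives $\PP(A)\le C/N$.

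Outside $A$, every particle has $W>2m_0$ at one of the same three consecutive times. So $m_t\ge2m_0$ for some $t\le T$. Let a \emph{round} end at the first such time, or at $T$ if there is none. By \eqref{loss}, a round that starts at a small state increases $\log m$ in expectation by at least
\[
(1-C/N)\log2-CN^{-1/2}\log N\ge\tfrac12\qquad\text{for }N\ge N_0 .
\]
Any other round increases it in expectation by at least $-C\log N$.

\step{Step 3: Conclusion.}
Let $\eta\in(0,\rho)$. By L\'evy's zero--one law, we may restart from a state with $m_0>0$ from which, with probability at least $1/2$, all personal bests stay within $\eta$ of $0$ for ever. Let $\varsigma$ be the first time that one of them does not. Run $L$ rounds, but start none at or after $\varsigma$. The expected number of rounds is at least $L/2$.

By Lemma \ref{lem-ms}, the expected number of times before $\min\{\varsigma,LT\}$ at which the state is not small is at most $CN\eta^2\rho^{-2}L+O(1)$ as $L\to\infty$. So for small $\eta$ and large $L$, Step 2 shows that the expected final value of $\log m$ is at least $L/8$.

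On the other hand, the last round ends at most $T$ steps after a time before $\varsigma$. Lemma \ref{lem-ms} then bounds the expected final value of $m$ by $O(L)$. By Jensen's inequality, the expected final value of $\log m$ is at most $\log L+O(1)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} F. van den Bergh and A. P. Engelbrecht, \emph{A convergence proof for the particle swarm optimiser}, Fund. Inform. 105 (2010), 341--374.
\bibitem{BDY} P. Bianchi, R.-A. Dragomir and Y. Yesbay, \emph{A continuous-time limit for particle swarm optimization}, arXiv:2610.07373.
\bibitem{BHK} G. Borghi, H. Huang and D. Kim, \emph{Long-time stability and convergence of particle swarm optimization}, arXiv:2607.24696.
\bibitem{CHQ} C. Cipriani, H. Huang and J. Qiu, \emph{Zero-inertia limit: from particle swarm optimization to consensus-based optimization}, SIAM J. Math. Anal. 54 (2022); arXiv:2104.06939.
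\bibitem{CK} M. Clerc and J. Kennedy, \emph{The particle swarm: explosion, stability, and convergence in a multidimensional complex space}, IEEE Trans. Evol. Comput. 6 (2002), 58--73.
\bibitem{FKR} M. Fornasier, T. Klock and K. Riedl, \emph{Consensus-based optimization methods converge globally}, SIAM J. Optim. 34 (2024); arXiv:2103.15130.
\bibitem{GP} S. Grassi and L. Pareschi, \emph{From particle swarm optimization to consensus based optimization: stochastic modeling and mean-field limit}, Math. Models Methods Appl. Sci. 31 (2021), 1625--1657.
\bibitem{HKT} F. Hoffmann, D. Kim and R. Teegavarapu, \emph{From consensus-based optimization to particle swarm optimization: convergence guarantees under drift-diffusion coupling}, arXiv:2609.17002.
\bibitem{HQR} H. Huang, J. Qiu and K. Riedl, \emph{On the global convergence of particle swarm optimization methods}, Appl. Math. Optim. 88 (2023); arXiv:2201.12460.
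\bibitem{KE} J. Kennedy and R. Eberhart, \emph{Particle swarm optimization}, Proc. IEEE Int. Conf. Neural Networks (1995), 1942--1948.
\bibitem{LW} P. K. Lehre and C. Witt, \emph{Finite first hitting time versus stochastic convergence in particle swarm optimisation}, arXiv:1105.5540.
\bibitem{McK} K. I. M. McKinnon, \emph{Convergence of the Nelder--Mead simplex method to a nonstationary point}, SIAM J. Optim. 9 (1998), 148--158.
\bibitem{Poli} R. Poli, \emph{Mean and variance of the sampling distribution of particle swarm optimizers during stagnation}, IEEE Trans. Evol. Comput. 13 (2009), 712--721.
\bibitem{Pol} B. T. Polyak, \emph{Gradient methods for the minimisation of functionals}, USSR Comput. Math. Math. Phys. 3 (1963), 864--878.
\bibitem{Pow} M. J. D. Powell, \emph{On search directions for minimization algorithms}, Math. Program. 4 (1973), 193--201.
\bibitem{RSW} A. Ra\ss, M. Schmitt and R. Wanka, \emph{Explanation of stagnation at points that are not local optima in particle swarm optimization by potential analysis}, arXiv:1504.08241.
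\bibitem{SW} M. Schmitt and R. Wanka, \emph{Particle swarm optimization almost surely finds local optima}, Theoret. Comput. Sci. 561 (2015), 57--72.
\bibitem{SE} Y. Shi and R. Eberhart, \emph{A modified particle swarm optimizer}, Proc. IEEE Int. Conf. Evolutionary Computation (1998), 69--73.
\end{thebibliography}

\end{document}
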